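\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Aff}{\mathbb{A}}

\title{A short proof of Fish's theorem on linear equations
within weak mixing sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fish determined which linear systems have a solution in every weak mixing
(WM) set of natural numbers. We give a short proof of his theorem.
Sufficiency comes from two applications of one fact: an invariant measure
dominated by an ergodic measure is a multiple of it. Necessity comes from
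one random set, defined by tossing two coins for each integer. We also
recover Fish's results on normal sets and on partition-regular systems.
\end{abstract}

\section{Introduction}

\subsection{Linear patterns within subsets of $\N$}

The rational solutions of a linear diophantine system in $k$ unknowns form
an affine subspace $\Aff\subset\Q^k$. The system is \emph{solvable within}
a set $A\subset\N=\{1,2,\dots\}$ if $\Aff\cap A^k\neq\emptyset$.

Positive density of $A$ is often not enough for this, because of congruence
obstructions: for instance, $x+y=3z$ has no solution in odd numbers. Such
obstructions disappear if $A$ is \emph{normal}, which means that each binary
word of length $r$ has frequency $2^{-r}$ in the sequence $1_A$. Fish
\cite{fish} found exactly which systems are solvable within all normal sets,
and which are solvable within all sets of a much larger class, the WM sets.
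Our purpose is to prove his results in a simpler way.

\subsection{Generic points and WM sets}

Let $\Omega=\{0,1\}^{\Z}$, with the shift $(T\omega)_n=\omega_{n+1}$. By a
\emph{cylinder} we mean any subset of $\Omega$ determined by finitely many
coordinates. Cylinders are clopen and form an algebra which generates the
Borel sets. Let $\mu$ be a $T$-invariant Borel probability measure on
$\Omega$.

\begin{definition}
A point $\xi\in\Omega$ is \textbf{generic} for $\mu$ if
$\frac1N\sum_{n=1}^N 1_C(T^n\xi)\to\mu(C)$ for every cylinder $C$.
The measure $\mu$ is \textbf{weakly mixing} if for all cylinders $C,D$
\begin{equation}\label{wm}
\lim_{H\to\infty}\frac1H\sum_{h=1}^H
\bigl|\mu(C\cap T^{-h}D)-\mu(C)\mu(D)\bigr|=0 .
\end{equation}
\end{definition}

The only ergodic theory we quote is the following textbook fact
\cite[Theorems 1.17 and 1.24]{walters}. In any probability preserving system,
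if \eqref{wm} holds on a generating semi-algebra, then it holds for all
measurable sets; this property is equivalent to ergodicity of $T\times T$,
and it implies ergodicity of $T$.

\begin{definition}
For $A\subset\N$, regard $1_A$ as a point of $\Omega$ which vanishes at all
$n\le0$. Then $A$ is a \textbf{WM set} if $1_A$ is generic for a weakly mixing
measure $\mu$ and the density $d(A)=\mu\{\omega:\omega_0=1\}$ is positive.
\end{definition}

Normal sets are the WM sets for which $\mu$ is the fair coin-tossing measure.
Note that a point remains generic if we alter its coordinates in a half-line
$(-\infty,R]$.

\begin{remark}
The definition in \cite{fish} uses the orbit closure of $1_A$ under the
one-sided shift. It gives the same sets. Indeed, an invariant measure of the
one-sided shift has a unique invariant extension to $\Omega$, and both
genericity and \eqref{wm} can be tested, after a shift, on cylinders
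determined by nonnegative coordinates.
\end{remark}

\subsection{Solvability within WM sets and normal sets}

The main theorem of \cite{fish} is the following.

\begin{theorem}[Fish]\label{main}
An affine subspace $\Aff\subset\Q^k$ meets $A^k$ for every WM set $A$ if and
only if there are $\vec a,\vec b\in\N^k$, $\vec f\in\Z^k$ and a partition
$F_1,\dots,F_l$ of $\{1,\dots,k\}$ such that
\[
\{n\vec a+m\vec b+\vec f \mid n,m\in\N\}\subset\Aff
\]
and the following hold:
\begin{itemize}
\item[\textup{(a)}] $(a_i,b_i)=(a_j,b_j)$ if $i,j$ lie in the same cell, and
$a_ib_j-a_jb_i\neq0$ if they lie in different cells;
\item[\textup{(b)}] $f_i=f_j$ if $i,j$ lie in the same cell.
\end{itemize}
\end{theorem}

It has a companion for normal sets.

\begin{theorem}[Fish]\label{normal}
An affine subspace $\Aff\subset\Q^k$ meets $A^k$ for every normal set $A$ if
and only if it satisfies the condition of Theorem~\ref{main} with
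\textup{(b)} omitted.
\end{theorem}

Thus $x+y=3z$ is solvable within every WM set, $y=x+1$ within every normal set
but not every WM set, and $y=2x$ not even within every normal set.

The only complete earlier proof that we know is Fish's \cite{fish,thesis}. For
sufficiency he iterates the van der Corput lemma. This produces
autocorrelations over cubes of growing dimension, which he controls by a
multiparameter ergodic theorem of Bergelson and McCutcheon, and it requires a
division into residue classes at every step. Konieczny's later work on
polynomial patterns in WM sets \cite{konieczny} also rests on van der Corput
induction. For necessity Fish constructs a normal set avoiding $ax=by+c$,
$a\ne b$, by recursion over nested congruence classes. The equation $x-y=c$
needs a different example, which he leaves to the reader.

We use neither the van der Corput lemma nor any multiple ergodic theorem or
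uniformity norm. We average over the square $1\le n,m\le N$. Any limit
measure is then invariant in every direction of $\Z^2$, and two directions
suffice to identify it inductively. For necessity, a single formula gives a WM
set for both kinds of equation, with no congruences.

Section~\ref{suff} contains the ``if'' parts of the two theorems and
Section~\ref{nec} the ``only if'' parts. Section~\ref{rado} treats
partition-regular systems. The Appendix proves the elementary law of large
numbers used in Section~\ref{nec}. A reader interested only in
Theorem~\ref{main} can skip Proposition~\ref{avoid-normal} and
Section~\ref{rado}.

\subsection{Acknowledgments}

The induction step in Section~\ref{suff} is adapted from Ryzhikov's joining
proof of Furstenberg's multiple recurrence theorem for weakly mixing systems;
see \cite[Theorem 2.4]{delarue} and \cite[Section 3]{ryzhikov}. Here it is run
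directly on the orbit of a given generic point, so nothing has to be
transferred from the system back to the set. The use of joinings to study
generic points goes back to Furstenberg \cite{furstenberg}. The identification
of a limit measure by domination is the idea of Piatetski-Shapiro's normality
criterion \cite{ps}, and moving along the kernel of one linear form is familiar
from generalized von Neumann inequalities such as that of \cite{gt}.
Proposition~\ref{avoid} applies to a random set $B$ the standard observation
that $B\setminus\varphi^{-1}B$ is disjoint from its image under $\varphi$. The
reduction of necessity to equations in two unknowns, the use of second
moments, and the alternating colorings in Propositions~\ref{avoid-normal}
and~\ref{regular} follow \cite{fish}.

\section{Proof of Sufficiency}\label{suff}

\textbf{Notation:} $\mu^l$ is the $l$-fold product of $\mu$, and $\delta_x$ is
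the unit mass at $x$. Measures converge in the weak$^*$ sense; in particular,
their values on clopen sets converge.

\begin{prop}\label{equi}
Let $\xi$ be generic for a weakly mixing measure $\mu$. Let $L_1,\dots,L_l$ be
pairwise non-proportional linear forms in two variables with coefficients in
$\N$. Then
\[
\lambda_N=\frac1{N^2}\sum_{n,m=1}^N
\delta_{(T^{L_1(n,m)}\xi,\ \dots,\ T^{L_l(n,m)}\xi)}
\longrightarrow\mu^l\qquad(N\to\infty).
\]
\end{prop}

We deduce sufficiency first and prove the proposition afterwards.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{normal}, $\Leftarrow$]
Let $1_A$ be generic for the weakly mixing measure $\mu$. For $1\le r\le l$ put
\[
L_r(n,m)=a_in+b_im\quad(i\in F_r),\qquad
C_r=\{\omega:\omega_{f_i}=1\text{ for all }i\in F_r\}.
\]
By (a), the forms $L_r$ are well defined and pairwise non-proportional. We
have $n\vec a+m\vec b+\vec f\in A^k$ exactly when $T^{L_r(n,m)}1_A\in C_r$ for
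every $r$. So Proposition~\ref{equi} gives
\[
\frac1{N^2}\,\#\{1\le n,m\le N : n\vec a+m\vec b+\vec f\in A^k\}
\longrightarrow\prod_{r=1}^l\mu(C_r).
\]
The limit equals $d(A)^l$ if (b) holds, and is at least $2^{-k}$ if $A$ is
normal. In both cases it is positive.
\end{proof}

The proposition needs one standard lemma.

\begin{lemma}\label{dom}
Let $\mu$ be weakly mixing and let $S=T^{c_1}\times\dots\times T^{c_r}$, where
the $c_i$ are nonzero integers. If $\rho$ is an $S$-invariant measure on
$\Omega^r$ and $\rho\le K\mu^r$ for a constant $K$, then
$\rho=\rho(\Omega^r)\,\mu^r$.
\end{lemma}

\begin{proof}
The terms in \eqref{wm} are nonnegative, so \eqref{wm} remains true with $T^c$
in place of $T$ for $c>0$. Exchanging $C$ and $D$ gives the same for $c<0$.
Since $|\prod x_i-\prod y_i|\le\sum|x_i-y_i|$ for $x_i,y_i\in[0,1]$, the system
$(\Omega^r,\mu^r,S)$ satisfies \eqref{wm} on products of cylinders. Hence it is
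ergodic. The invertible map $S$ preserves both $\rho$ and $\mu^r$, so the
density $d\rho/d\mu^r$ is $S$-invariant, and therefore constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{equi}]
We use induction on $l$. By compactness it is enough to show that every limit
point $\lambda$ of $(\lambda_N)$ equals $\mu^l$.

Fix $v\in\Z^2$. Applying the homeomorphism
\[
T_v=T^{L_1(v)}\times\dots\times T^{L_l(v)}
\]
to $\lambda_N$ translates the square of summation by $v$, which changes only
$O(N)$ of the $N^2$ terms. So $\lambda$ is invariant under every $T_v$. Write
$L_l(n,m)=an+bm$. We use two choices of $v$.

\medskip\noindent
\emph{The direction $v=(1,0)$.} This shows that the last marginal $\nu$ of
$\lambda$ is $T^a$-invariant. On the square, $L_l$ takes its values in
$[1,(a+b)N]$ and takes each of them at most $N$ times. Thus for every
cylinder $C$,
\[
\nu(C)\le\lim_{N\to\infty}\frac1N\sum_{t=1}^{(a+b)N}1_C(T^t\xi)=(a+b)\mu(C).
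\]
By the monotone class theorem $\nu\le(a+b)\mu$ on all Borel sets, and
Lemma~\ref{dom} gives $\nu=\mu$. If $l=1$, we are done.

\medskip\noindent
\emph{The direction $v=(b,-a)$.} Let $l>1$. Now $L_l(v)=0$, while
$c_i=L_i(v)\neq0$ for $i<l$ because $L_i$ is not proportional to $L_l$. So
$T_v=S\times\mathrm{Id}$ with $S=T^{c_1}\times\dots\times T^{c_{l-1}}$. It
follows that for each Borel set $B\subset\Omega$ the measure
\[
\rho(E)=\lambda(E\times B),\qquad E\subset\Omega^{l-1},
\]
is $S$-invariant. Its total mass is $\nu(B)=\mu(B)$. By the induction
hypothesis, $\rho(E)\le\lambda(E\times\Omega)=\mu^{l-1}(E)$. Lemma~\ref{dom}
now gives $\lambda(E\times B)=\mu^{l-1}(E)\mu(B)$, that is, $\lambda=\mu^l$.
\end{proof}

\section{Probabilistic constructions and necessity}\label{nec}

The obstructions to solvability are relations $y=\varphi(x)$ between two
unknowns. In this section
\[
\varphi(x)=\alpha x+\beta,\qquad \alpha,\beta\in\Q,\quad\alpha>0 .
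\]

\begin{prop}\label{avoid}
If $\varphi$ is not the identity, there is a WM set $A$ with
$A\cap\varphi(A)=\emptyset$.
\end{prop}

\begin{proof}
Let $(\varepsilon_q)_{q\in\Q}$ be independent fair bits, and put
\[
\eta_n=\varepsilon_n\,(1-\varepsilon_{\varphi(n)})\quad(n\in\Z),
\qquad A=\{n\in\N:\eta_n=1\}.
\]
If $n\in A$, then $\varepsilon_{\varphi(n)}=0$, so $\varphi(n)\notin A$. We
show that $A$ is almost surely a WM set.

If $\alpha=1$, then $\beta\ne0$, the process $\eta$ is stationary, and blocks
of $\eta$ at distance greater than $|\beta|$ are independent; let $\mu$ be the
law of $\eta$. If $\alpha\neq1$, let $\mu$ be the law of independent bits equal
to $1$ with probability $1/4$. In both cases $\mu\{\omega_0=1\}=1/4$, and the
terms of \eqref{wm} vanish for large $h$. It remains to see that $\eta$ is
almost surely generic for $\mu$.

Fix a cylinder $C$, determined by the coordinates in $[-R,R]$, and put
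\begin{equation}\label{Y}
Y_n=1_C(T^n\eta),\qquad J_n=\{n-R,\dots,n+R\}.
\end{equation}
Then $\E Y_n=\mu(C)$ for all large $n$. For $\alpha=1$ this is stationarity.
For $\alpha\neq1$, the sets $J_n$ and $\varphi(J_n)$ are disjoint for large
$n$, so the $\eta_t$ with $t\in J_n$ are formed from disjoint pairs of distinct
bits.

The variable $Y_n$ uses only the bits indexed by $J_n\cup\varphi(J_n)$. There
are at most $4R+2$ of these, and since $\varphi$ is injective, each is used by
at most $4R+2$ of the $Y_m$. So for each $n$, the variables $Y_n$ and $Y_m$ are
independent for all but at most $(4R+2)^2$ values of $m$. By Lemma~\ref{lln},
$\frac1N\sum_{n\le N}Y_n\to\mu(C)$ almost surely. As there are only countably
many cylinders, the proof is complete.
\end{proof}

For Theorem~\ref{normal} the example has to be normal. We use Fish's
alternating construction, which becomes shorter when carried out on $\Q$.

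\begin{prop}\label{avoid-normal}
If $\alpha\neq1$, there is a normal set $A$ with $A\cap\varphi(A)=\emptyset$.
\end{prop}

\begin{proof}
Let $p$ be the fixed point of $\varphi$, so that
$\varphi^j(x)-p=\alpha^j(x-p)$ for $j\in\Z$. Each orbit of $\varphi$ in
$\Q\setminus\{p\}$ is infinite, and so has exactly two colorings in which $0$
and $1$ alternate. Choose between them by a fair coin, independently for each
orbit, and give $p$ the color $0$. Let $\eta_n$ be the color of $n\in\Z$. The
set $A=\{n\in\N:\eta_n=1\}$ is disjoint from $\varphi(A)$.

Define $Y_n$ and $J_n$ by \eqref{Y}. The ratios $(s-p)/(t-p)$ with
$s,t\in J_n$ tend to $1$ as $n\to\infty$, and $1$ is isolated among the integer
powers of $\alpha$. So for large $n$ the points of $J_n$ lie in distinct orbits
in $\Q\setminus\{p\}$, and $\E Y_n$ is the fair coin-tossing measure of $C$.
Next, the integers $t\neq p$ in $[-R,N+R]$ satisfy
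$\gamma\le|t-p|\le N+R+|p|$, where $\gamma>0$ depends only on $p$. An orbit
therefore contains $O(\log N)$ of them, uniformly in the orbit. Hence for each
$n\le N$, the variables $Y_n$ and $Y_m$ are independent for all but
$O(\log N)$ values of $m\le N$. By Lemma~\ref{lln}, applied to each cylinder,
$A$ is almost surely normal.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{normal}, $\Rightarrow$]
Under either hypothesis, $\Aff$ meets $A^k$ for every normal set $A$. A normal
set stays normal when its elements below a given bound are removed, so $\Aff$
contains integer points whose smallest coordinate is arbitrarily large. We can
thus choose $\vec f\in\Z^k$ and $\vec a\in\N^k$ with both $\vec f$ and
$\vec f+\vec a$ in $\Aff$. The linear space $U=\Aff-\vec f$ contains $\vec a$.

Write $i\sim j$ if $u_i/a_i=u_j/a_j$ for all $\vec u\in U$, and let
$F_1,\dots,F_l$ be the classes of this equivalence relation. A vector space
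over $\Q$ is not a finite union of proper subspaces, so some $\vec b\in U$
satisfies
\begin{equation}\label{b}
b_i/a_i=b_j/a_j\quad\Longleftrightarrow\quad i\sim j .
\end{equation}
Clearing denominators and adding a large integer multiple of $\vec a$ preserve
\eqref{b}, so we may take $\vec b\in\N^k$. All points
$n\vec a+m\vec b+\vec f$ lie in $\Aff$, and $a_ib_j-a_jb_i\neq0$ when
$i\not\sim j$.

Now let $i\sim j$. Every $\vec x\in\Aff$ satisfies $x_j=\varphi(x_i)$, where
\[
\varphi(t)=\frac{a_j}{a_i}\,(t-f_i)+f_j .
\]
So $A\cap\varphi(A)\neq\emptyset$ whenever $\Aff$ meets $A^k$. In the case of
Theorem~\ref{main}, Proposition~\ref{avoid} forces $\varphi$ to be the
identity, which means that $a_i=a_j$ and $f_i=f_j$. In the case of
Theorem~\ref{normal}, Proposition~\ref{avoid-normal} forces $a_i=a_j$. In both
cases \eqref{b} then gives $b_i=b_j$.
\end{proof}

\section{Comparison with Rado's Theorem}\label{rado}

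A homogeneous linear system with rational coefficients is
\emph{partition-regular} if every finite coloring of $\N$ admits a
monochromatic solution. Rado \cite{rado} characterized these systems, but his
criterion is not needed for the following consequence of Theorem~\ref{main}.
Results of the same kind for other classes of sets appear in \cite{bbdf,bdm}.

\begin{prop}[Fish]\label{regular}
Every WM set contains a solution of every partition-regular homogeneous system.
\end{prop}

\begin{proof}
The solution space $U$ contains some $\vec a\in\N^k$. Take $\vec f=0$, and
define $\sim$ and $\vec b$ as in the last proof. Suppose that $i\sim j$ and
$a_i\ne a_j$. Color each orbit of $t\mapsto(a_j/a_i)t$ on the positive
rationals alternately with two colors. Then $x_i$ and $x_j$ have different
colors for every $\vec x\in U\cap\N^k$, contrary to partition regularity. So
$i\sim j$ implies $a_i=a_j$, and then $b_i=b_j$ by \eqref{b}. Conditions (a)
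and (b) hold, and Theorem~\ref{main} applies.
\end{proof}

\section{Appendix}

For completeness we prove the classical second moment form of the strong law
of large numbers that was used in Section~\ref{nec}.

\begin{lemma}\label{lln}
Let $Y_1,Y_2,\dots$ be $\{0,1\}$-valued random variables with
$\E Y_n\to\theta$. Suppose that $Y_n$ and $Y_m$ are independent for all but
$O(N\log N)$ of the pairs with $n,m\le N$. Then
$Z_N=\frac1N\sum_{n\le N}Y_n\to\theta$ almost surely.
\end{lemma}

\begin{proof}
The variance of $Z_N$ is $O(N^{-1}\log N)$. Hence
$\sum_j(Z_{j^2}-\E Z_{j^2})^2$ has finite expectation, and
$Z_{j^2}\to\theta$ almost surely. Finally, $|Z_N-Z_{j^2}|=O(1/j)$ for
$j^2\le N<(j+1)^2$.
\end{proof}

\end{document}
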